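\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hyphens]{url}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title{A short spectral proof of the quadratic Littlewood--Offord theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $Q$ be a quadratic polynomial in independent random signs, whose value cannot be forced by fixing fewer than $m$ of the signs. Kwan and Sauermann proved that $Q$ takes each value with probability $O(1/\sqrt m)$. A much shorter proof, valid in every fixed degree, recently appeared in a note of Grebennikov.

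We give a simpler proof, about a page long, with the explicit bound $13/\sqrt m$. It rests on one observation: deleting from the hypercube all edges that leave the zero set of a degree-$d$ polynomial moves no eigenvalue by more than $2d$. We also recover the extension of the theorem to arbitrary discrete distributions.
\end{abstract}

\section{Introduction}

An \emph{anticoncentration} inequality limits the probability that a random variable takes any one value. The \emph{polynomial Littlewood--Offord problem} asks for such inequalities for $P(\xi_1,\dots,\xi_n)$, where $P$ is a real polynomial of low degree and $\xi_1,\dots,\xi_n$ are independent Rademacher random variables (that is, uniformly random signs).

The linear case is classical. Improving on Littlewood and Offord~\cite{LO43}, Erd\H os~\cite{Erd45} showed that a linear form with $n$ nonzero coefficients takes each value with probability at most $\binom{n}{\lfloor n/2\rfloor}2^{-n}=O(1/\sqrt n)$.

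The quadratic case took much longer. The first bounds are due to Rosi\'nski and Samorodnitsky~\cite{RS96} and to Costello, Tao and Vu~\cite{CTV06}. Nguyen and Vu conjectured that the square-root decay of the linear case persists. Costello~\cite{Cos13} came within an arbitrarily small power of this, and Meka, Nguyen and Vu~\cite{MNV16}, using work of Kane~\cite{Kan14}, came within a polylogarithmic factor. Kwan and Sauermann~\cite[Theorem~1.1]{KS} then proved the conjecture in the following strong form, with an unspecified absolute constant in place of $13$.

\begin{theorem}\label{thm:main}
Let $Q\in\RR[x_1,\dots,x_n]$ have degree at most $2$, let $\xi_1,\dots,\xi_n$ be independent Rademacher random variables, and let $m$ be a positive integer. Suppose that no assignment of signs to fewer than $m$ of the $\xi_i$ determines the value of $Q(\xi_1,\dots,\xi_n)$. Then
\[
\sup_{z\in\RR}\Pr[Q(\xi_1,\dots,\xi_n)=z]\le\frac{13}{\sqrt m}.
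\]
\end{theorem}

Two further proofs appeared in 2026, both valid in every fixed degree. Grebennikov~\cite{Gre26} presented a short argument, discovered by GPT-6 Pro, based on the Fourier coefficients of rational functions. The theorem also follows from OpenAI's proof~\cite{OAI26} of the asymptotic Gotsman--Linial conjecture. The argument in~\cite{Gre26} is the simplest earlier proof that we know of.

In this paper we deduce Theorem~\ref{thm:main} from a comparison between the eigenvalues of two graphs. The complete proof is in Sections~\ref{sec:prelim}--\ref{sec:deduction}, and its main tools are the rank--nullity theorem and the min--max principle. It does not use any earlier anticoncentration result, not even that of Erd\H os.

The same method gives the version for general distributions~\cite[Theorem~1.2]{KS}.

\begin{theorem}\label{thm:general}
Let $0<\delta<1$, let $Q\in\RR[x_1,\dots,x_n]$ have degree at most $2$, and let $\zeta_1,\dots,\zeta_n$ be independent discrete real random variables. A \emph{fixing box} is a product $R_1\times\dots\times R_n$ on which $Q$ is constant, where each side $R_i$ is a nonempty subset of the support of $\zeta_i$. Call the side $R_i$ \emph{small} if $\Pr[\zeta_i\in R_i]\le1-\delta$. If every fixing box has at least $m\ge1$ small sides, then
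\[
\sup_{z\in\RR}\Pr[Q(\zeta_1,\dots,\zeta_n)=z]\le\frac{13}{\min(\delta,1/2)^2\sqrt m}.
\]
\end{theorem}

\textit{Notation.} We write $[n]=\{1,\dots,n\}$, and $\xi$ always denotes a uniformly random point of $\{-1,1\}^n$. For $x\in\{-1,1\}^n$, let $x^{(i)}$ be the result of flipping its $i$-th coordinate. The \emph{cube} is the graph on $\{-1,1\}^n$ with edges $\{x,x^{(i)}\}$. For real functions on the cube we put $\langle f,g\rangle=\sum_xf(x)g(x)$ and $\|f\|^2=\langle f,f\rangle$. Eigenvalues are listed in nonincreasing order, with multiplicity.

\section{Key ideas, and comparison with earlier proofs}\label{sec:outline}

This section explains what is new and what is borrowed. The proofs do not depend on it.

\subsection{Decoupling}

Kwan and Sauermann~\cite{KS} apply the Cauchy--Schwarz inequality about $\log\log m$ times, each time adding a linear equation to the quadratic one. They control the resulting linear systems with a Hal\'asz-type inequality, and much of their fifty-page paper goes into keeping these systems robustly of full rank. None of this is used here.

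\subsection{Edge boundaries}

A second approach, which goes back to~\cite{MNV16}, derives anticoncentration from a bound on total influence. For point probabilities, it suffices to know that only $O(d\sqrt n\,2^n)$ edges of the cube leave the zero set $Z$ of a degree-$d$ polynomial $P$. This edge bound was conjectured by Kothari, Kovacs-Deak, Wang and Yang~\cite[Conjecture~2]{KKWY}, and proved in~\cite[Theorem~1.7]{Gre26} with a better constant than ours.

The proof in~\cite{Gre26} treats the indicator of $P\ne0$ as a limit of rational functions $f$, and writes multiplication by $f$ as a matrix in the Fourier basis. It bounds the singular values of $n$ off-diagonal blocks of this matrix, using their ranks and operator norms. Summing over the blocks and double counting gives a weighted inequality for the Fourier coefficients of $f$. Binomial estimates for the weights, together with the Fourier formula for influence, then yield the edge bound. The proof in~\cite{OAI26} handles the larger class of threshold functions, and needs further ingredients.

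\subsection{Comparing spectra}

We count the edges leaving $Z$ by deleting them and looking at the spectrum. The key fact, Lemma~\ref{lem:spectrum}, is that \emph{no eigenvalue moves by more than $2d$}. The reason is that the kernel and the image of multiplication by $P$ live on opposite sides of the cut, so they provide test functions that do not see the deleted edges. Now the squared eigenvalues of a graph add up to twice its number of edges, and a typical eigenvalue of the cube has size $\sqrt n$. So the edge bound follows in one line.

What we share with~\cite{Gre26} is a dimension count based on the fact that multiplication by $P$ raises degrees by at most $d$; counts of this kind go back at least to Smolensky~\cite{Smo87}. The eigenvalue comparison replaces all the other steps listed above. In particular, we need no approximation, no Fourier expansion of the indicator of $Z$, no double counting and no estimate for binomial coefficients.

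\begin{remark}
We are not aware of an earlier appearance of Lemma~\ref{lem:spectrum}, but it is in the spirit of Huang's use of eigenvalue interlacing on the cube~\cite{Hua19}. Also related is the theorem of Aaronson, Ben-David, Kothari, Rao and Tal~\cite{ABKRT} that the graph of deleted edges has spectral radius at most the degree of the \emph{indicator} of $Z$. Lemma~\ref{lem:spectrum} cannot be obtained from a bound on this spectral radius, which is already of order $n$ when $P=x_1+\dots+x_n$ and $n$ is even.
\end{remark}

\subsection{Lowering the degree}

The passage from the edge bound to Theorem~\ref{thm:main} rearranges known ideas. A monomial of top degree survives every assignment to the other variables, and fixing a set of variables that meets all such monomials lowers the degree. These observations appear in an argument of Nisan and Smolensky (see~\cite{BdW02}), and are used in~\cite{RV13,KS,Gre26}. We argue in the contrapositive and simply fix the influential variables. This avoids matchings of monomials and the accompanying case distinction.

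\section{Preliminaries}\label{sec:prelim}

We use three textbook facts.

\begin{enumerate}
\item[(a)] \emph{The min--max principle.} Let $M$ be a real symmetric $N\times N$ matrix with eigenvalues $\mu_1\ge\dots\ge\mu_N$. If $\langle f,Mf\rangle\ge t\|f\|^2$ for all $f$ in a subspace of dimension at least $j$, then $\mu_j\ge t$. (The subspace contains a nonzero combination of eigenvectors for $\mu_j,\dots,\mu_N$.)

\item[(b)] \emph{Spectra of graphs.} If $M$ is the adjacency matrix of a graph, then $\sum_j\mu_j^2=\operatorname{tr}M^2$ is twice the number of edges. If the graph is bipartite, then $\mu_{N+1-j}=-\mu_j$. (Negating an eigenvector on one vertex class negates its eigenvalue.)

\item[(c)] \emph{The spectrum of the cube.} The cube is bipartite and $n$-regular; let $A$ be its adjacency matrix. The monomials $x^S=\prod_{i\in S}x_i$, for $S\subseteq[n]$, form an orthogonal basis of the functions on the cube, and $Ax^S=(n-2|S|)x^S$. So if $V_k$ is the span of the monomials with $|S|\le k$, then
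\[
\langle f,Af\rangle\ge(n-2k)\|f\|^2\qquad\text{for all }k\ge0\text{ and }f\in V_k.
\]
\end{enumerate}

\section{Cutting the cube along a zero set}\label{sec:cut}

\begin{lemma}\label{lem:spectrum}
Let $P\in\RR[x_1,\dots,x_n]$ have degree at most $d$, and let $Z=\{x\in\{-1,1\}^n:P(x)=0\}$. Delete from the cube all edges between $Z$ and its complement, and let $B$ be the adjacency matrix of the remaining graph. Then the eigenvalues $\lambda_j$ of $A$ and $\mu_j$ of $B$ satisfy
\[
|\lambda_j-\mu_j|\le2d\qquad\text{for }j=1,\dots,2^n.
\]
\end{lemma}

\begin{proof}
Write $\lambda_j=n-2k$, so that $\dim V_k\ge j$ by (c). Let $K$ and $I$ be the kernel and the image of the linear map
\[
V_k\to V_{k+d},\qquad f\mapsto Pf.
\]
Functions in $K$ vanish outside $Z$, and functions in $I$ vanish on $Z$. So $K$ and $I$ are orthogonal, and by rank--nullity $\dim(K\oplus I)=\dim V_k\ge j$.

The matrix $B$ agrees with $A$ inside $Z$ and inside its complement, and is zero between them. Since both $K$ and $I$ lie in $V_{k+d}$, for all $u\in K$ and $v\in I$ we get from (c) that
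\[
\langle u+v,B(u+v)\rangle=\langle u,Au\rangle+\langle v,Av\rangle
\ge(n-2k-2d)\bigl(\|u\|^2+\|v\|^2\bigr)=(\lambda_j-2d)\|u+v\|^2.
\]
Hence $\mu_j\ge\lambda_j-2d$, by (a). Both graphs are bipartite, so by (b) the same inequality for the index $2^n+1-j$ reads $\mu_j\le\lambda_j+2d$.
\end{proof}

We measure the influence of the $i$-th variable on the zero set of $P$ by
\[
b_i(P)=\Pr\bigl[P(\xi)=0\text{ and }P(\xi^{(i)})\ne0\bigr].
\]

\begin{corollary}\label{cor:edges}
If $P$ has degree at most $d$, then $\sum_{i\in J}b_i(P)\le2d\sqrt{|J|}$ for every $J\subseteq[n]$.
\end{corollary}

\begin{proof}
By conditioning on the variables outside $J$, we may assume that $J=[n]$. The number of edges deleted in Lemma~\ref{lem:spectrum} is $2^n\sum_ib_i(P)$. By (b), this number equals
\[
\frac12\sum_j(\lambda_j^2-\mu_j^2)\le\sum_j\lambda_j(\lambda_j-\mu_j)\le2d\sum_j|\lambda_j|\le2d\sqrt n\,2^n.
\]
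The three steps use $(\lambda_j-\mu_j)^2\ge0$, then Lemma~\ref{lem:spectrum}, and then the Cauchy--Schwarz inequality with $\sum_j\lambda_j^2=n2^n$.
\end{proof}

\section{Deduction of the main theorem}\label{sec:deduction}

If a polynomial often vanishes, then we can lower its degree by fixing a few variables. We only need this for $d=1$ and $d=2$, but the proof is the same for all $d$.

\begin{lemma}\label{lem:lower}
Let $d\ge1$, and let $P$ be a multilinear polynomial of degree at most $d$ with $\Pr[P(\xi)=0]\ge p>0$. Then one can assign signs to at most $\bigl(2d(2^d-1)/p\bigr)^2$ variables so that the resulting polynomial has degree at most $d-1$ and still vanishes with probability at least $p$.
\end{lemma}

\begin{proof}
Let $\tau=p/(2^d-1)$ and $J=\{i:b_i(P)\ge\tau\}$. Corollary~\ref{cor:edges} gives $\tau|J|\le2d\sqrt{|J|}$, so $|J|\le(2d/\tau)^2$. By averaging, some assignment to the variables in $J$ leaves the probability of vanishing at least $p$. It remains to show that $J$ meets every set $S$ of size $d$ for which $x^S$ has a nonzero coefficient in $P$.

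Fixing the variables outside $S$ does not change this coefficient, so $P$ is not identically zero on any of the resulting subcubes. Choose $i_1,\dots,i_{2^d-1}\in S$ such that flipping these coordinates in turn visits every vertex of such a subcube. (For $S=\{i\}$ take $i$; for $S=\{i,j\}$ take $i,j,i$; in general use a Gray code.) Start this walk at $\xi$. If $P(\xi)=0$, then some step goes from a zero of $P$ to a non-zero. Each position of the walk is uniformly distributed, so the union bound gives
\[
p\le b_{i_1}(P)+\dots+b_{i_{2^d-1}}(P).
\]
One of these terms is at least $\tau$, so $S$ meets $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $p=\Pr[Q(\xi)=z]>0$. Make $Q-z$ multilinear by replacing each $x_i^2$ with $1$, and apply Lemma~\ref{lem:lower} first with $d=2$ and then with $d=1$. After fixing at most $144/p^2+4/p^2$ variables we are left with a constant, so the value of $Q(\xi)$ is determined. Therefore $m\le148/p^2$, and $p\le13/\sqrt m$.
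\end{proof}

\section{General distributions}\label{sec:general}

For Theorem~\ref{thm:general} we repeat the two rounds of the last proof, resampling variables instead of flipping them. The reduction in Step~1 is taken from~\cite[Section~11]{KS}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Decreasing $\delta$ preserves the hypothesis, so assume that $\delta\le1/2$. Subtracting a constant from $Q$, we need only consider $z=0$. Write $\zeta=(\zeta_1,\dots,\zeta_n)$. It suffices to show that whenever $\Pr[Q(\zeta)=0]\ge p>0$, there is a fixing box with at most $160/(\delta^4p^2)$ small sides.

\textbf{Step 1: Removing heavy atoms.} Suppose that $\Pr[\zeta_i=a]>1-\delta$. The law of $\zeta_i$ is a mixture of the uniform distributions on the sets $\{a,y\}$, for $y$ in its support: use weight $2\Pr[\zeta_i=y]$ for $y\ne a$, and weight $2\Pr[\zeta_i=a]-1$ for $y=a$. By averaging, we can replace the law of $\zeta_i$ by one of these while keeping $\Pr[Q(\zeta)=0]\ge p$. A side that is not small for the new law contains $a$, so it is not small for the old law either. Thus it is enough to find the box after the replacement. If $y=a$, we take $R_i=\{a\}$ and substitute $x_i=a$. Treating each variable in turn, we may assume that all atoms of all the $\zeta_i$ have probability at most $1-\delta$.

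\textbf{Step 2: Resampling.} Let $\zeta'$ be an independent copy of $\zeta$. For $S\subseteq[n]$, let $\zeta^S$ agree with $\zeta'$ on $S$ and with $\zeta$ elsewhere, and put
\[
\beta_i=\Pr\bigl[Q(\zeta)=0\text{ and }Q(\zeta^{\{i\}})\ne0\bigr].
\]
For every $S$, the pair $(\zeta^S,\zeta^{S\triangle\{i\}})$ has the same law as $(\zeta,\zeta^{\{i\}})$. Given $\zeta$ and $\zeta'$, substitute $\frac{1+x_i}2\zeta_i+\frac{1-x_i}2\zeta_i'$ for the $i$-th variable of $Q$, for each $i$. This gives a random polynomial $P$ of degree at most $2$ with $\EE\,b_i(P)=\beta_i$. So Corollary~\ref{cor:edges} yields $\sum_{i\in J}\beta_i\le4\sqrt{|J|}$ for every $J$. As before, it follows that for every $\tau>0$,
\begin{equation}\label{eq:few}
|\{i:\beta_i\ge\tau\}|\le16/\tau^2.
\end{equation}

\textbf{Step 3: Removing the mixed terms.} Suppose that $x_ix_j$, with $i\ne j$, has coefficient $c\ne0$ in $Q$. By Step~1, with probability at least $\delta^2p$ we have $Q(\zeta)=0$, $\zeta_i'\ne\zeta_i$ and $\zeta_j'\ne\zeta_j$. In that case
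\[
Q(\zeta)-Q(\zeta^{\{i\}})+Q(\zeta^{\{i,j\}})-Q(\zeta^{\{j\}})=c(\zeta_i-\zeta_i')(\zeta_j-\zeta_j')\ne0,
\]
so the walk $\zeta,\zeta^{\{i\}},\zeta^{\{i,j\}},\zeta^{\{j\}}$ leaves the zero set of $Q$ at some step. Hence $\delta^2p\le2\beta_i+\beta_j$. The set $J=\{i:\beta_i\ge\delta^2p/3\}$ therefore meets every mixed term, and $|J|\le144/(\delta^4p^2)$ by~\eqref{eq:few}. Fix outcomes of the variables in $J$ for which $Q$ still vanishes with probability at least $p$. What remains is a constant plus $\sum_{i\notin J}g_i(x_i)$, for univariate polynomials $g_i$ of degree at most $2$.

\textbf{Step 4: Building the box.} Let $J'$ be the set of $i\notin J$ for which every atom of $g_i(\zeta_i)$ has probability at most $1-\delta$. For $i\in J'$, given $\zeta$, we have $g_i(\zeta_i')\ne g_i(\zeta_i)$ with probability at least $\delta$. So, with $\beta_i$ now defined for the remaining polynomial, $\beta_i\ge\delta p$. Applying~\eqref{eq:few} to this polynomial gives $|J'|\le16/(\delta^2p^2)$.

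For $i\in J$, let $R_i$ consist of the outcome fixed in Step~3. For $i\in J'$, let $R_i$ consist of any one point of the support of $\zeta_i$. For every other $i$, let $R_i$ be a subset of the support that has probability greater than $1-\delta$ and on which $g_i$ is constant. This is a fixing box with at most $|J|+|J'|\le160/(\delta^4p^2)$ small sides.
\end{proof}

\section{Concluding remarks}

\textbf{Higher degrees.} If $Q$ in Theorem~\ref{thm:main} has degree at most $d$, then $d$ applications of Lemma~\ref{lem:lower} give $mp^2\le\sum_{e=1}^d4e^2(2^e-1)^2\le\frac{16}3d^24^d$. So every point probability is at most $3d\,2^d/\sqrt m$. For real coefficients, this recovers~\cite[Theorem~1.4]{Gre26} with the same dependence on $d$.

\medskip\noindent
\textbf{Small balls and threshold functions.} The proof of Lemma~\ref{lem:spectrum} relies on exact vanishing. It does not give the small-ball estimates of~\cite{Gre26}, or the influence bound for threshold functions of~\cite{OAI26}. We do not know whether the lemma remains true, with $O(d)$ in place of $2d$, when $Z$ is replaced by $\{x:P(x)\ge0\}$. If it does, then the computation in Corollary~\ref{cor:edges} would give another proof of the asymptotic Gotsman--Linial conjecture.

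\end{document}
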